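\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Mixture of Tonks-Girardeau gas and Fermi gas with unequal masses:\\ persistence of the Mott insulator and loss of superfluidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional lattice mixture of hard-core bosons and fermions with equal masses, each at half filling, is a charge insulator with a nonzero superfluid stiffness. This conclusion rests on the Bethe ansatz, which is unavailable when the masses differ. Taking the solvable limits as input, we prove two statements about unequal masses. First, the charge insulator is stable. For every repulsion $U>0$, however weak, there is a finite window of mass ratios in which the charge gap stays open and the charge stiffness is exponentially small in the system size. At strong repulsion the window contains all mass ratios. Second, the superfluid can be destroyed by any mass difference. For every mass ratio other than one, all stiffnesses are exponentially small once $U$ is large enough. The same holds for every $U>0$ once one species is heavy enough.
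\end{abstract}
\maketitle

Degenerate mixtures of bosonic and fermionic atoms have been prepared with several combinations of isotopes \cite{Mixtures}. Tight transverse confinement can drive bosons into the Tonks-Girardeau (TG) regime \cite{Paredes}, and in an optical lattice the two species can form a joint Mott insulator \cite{Sugawa}. The two species never have exactly the same mass, and their hopping amplitudes generally differ. It is therefore important to know which properties of equal-mass models survive a mass difference.

Chen, Cao and Gu \cite{CCG} mapped the equal-mass lattice mixture of a TG gas and a Fermi gas onto the Hubbard chain. From numerical solutions of the Bethe equations and a finite-size extrapolation, they concluded that at unit total filling it is a charge insulator and still a superfluid. This agrees with the known Mott gap \cite{LiebWu}, exponentially small charge stiffness \cite{Stafford} and nonzero spin stiffness \cite{Shastry} of that chain. The surviving flow is a counterflow of the two species \cite{Counterflow}. For unequal masses, bosonization, perturbation theory and numerical work predict a gap both for charge and for composition fluctuations \cite{Fath}. Rigorous methods cover a static species \cite{KennedyLieb} and a very heavy species at strong repulsion \cite{Datta}; see also Ref.~\cite{Macris}. Recently Grover \cite{Grover} proved a Mott gap and insensitivity to flux for the Hubbard model without using integrability. On a chain his argument requires $U>4(1+\sqrt2)t$. We know of no proof that the weak-coupling Mott insulator survives a small mass difference. The perturbation is extensive and the unperturbed chain is gapless, so stability theorems for gapped phases do not apply.

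In this work we give such a proof for every $U>0$. We show that the cusp in the equal-mass energy density implies a bound on charge world lines in a finite space-time box, and that this bound tolerates a mass difference. We then prove that the superfluid stiffness vanishes in two regimes of unequal masses. The Bethe ansatz enters only through two published results, Eq.~(\ref{cusp}) and property (X) below.

The mixture on a ring with an even number $L$ of sites is described by
\begin{align}
H={}&-\sum_{i,\sigma=b,f}t_\sigma\big(e^{i\phi_\sigma/L}a^\dagger_{i\sigma}a_{i+1\sigma}+{\rm H.c.}\big)\nonumber\\
&+\frac U2\sum_i(n_{ib}+n_{if}-1)^2, \label{H}
\end{align}
with $n_{i\sigma}=0,1$. The interaction equals $U\sum_in_{ib}n_{if}-UQ/2$, where $Q=N_b+N_f-L$ is the charge. We set the larger hopping amplitude to $1$ and the smaller to $1-\epsilon$, with $0\le\epsilon<1$.

A Jordan-Wigner transformation turns the fermions into a second hard-core boson species, with $\phi_f$ shifted by $\pi$ when $N_f$ is even. We use this bosonic form and absorb the shift in $\phi_f$. At $N_f=L/2$ there is no shift if $L\equiv2\pmod 4$. At zero flux all off-diagonal elements of $H$ are nonpositive, so a real flux can only raise the lowest energy $E(N_b,N_f)$ of a sector.

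Let $E_0(\phi_b,\phi_f)$ be the lowest energy at $N_b=N_f=L/2$, and let $E_0=E_0(0,0)$. As in Ref.~\cite{CCG}, the stiffnesses are
\begin{equation}
D(v)=\frac L2\,\frac{d^2E_0(\phi v)}{d\phi^2}\Big|_{\phi=0}.
\end{equation}
The directions $v=(1,1)$, $(1,-1)$, $(1,0)$ and $(0,1)$ give the charge, spin, boson and fermion stiffnesses $D_c$, $D_s$, $D_b$ and $D_f$. The positive constants $c$, $C$ and $\gamma$ below may depend on $U$ and $\epsilon$, but not on $L$.

We write $Z(L,\beta)=\Tr e^{-\beta H}$, at zero flux and summed over particle numbers, as an integral over periodic imaginary-time histories. A hop has weight $t_\sigma d\tau$, and the interaction gives the factor $\exp[-\frac U2\sum_i\int(n_{ib}+n_{if}-1)^2d\tau]$. These positive weights define a probability $P$.

The same integral has a spatial transfer operator; we use the construction on bond histories of Ref.~\cite{OpenAI}, based on Ref.~\cite{AN}. Let $\omega$ list the times, species and directions of the hops on one bond. The hop weights define a finite measure on such lists. Let $T(\omega,\omega')$ be the interaction factor of one site, summed over its histories compatible with $\omega$ on the left and $\omega'$ on the right. This kernel is bounded, hence Hilbert-Schmidt. Exchanging $\omega$ and $\omega'$ turns entering atoms into leaving ones. The particle-hole map $n_\sigma\to1-n_\sigma$ undoes this and preserves the interaction. Therefore
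\begin{equation}
Z(L,\beta)=\Tr T^L,\qquad T=T^{\sf T}. \label{T}
\end{equation}
Inserting $\exp[i\sum_\sigma\theta_\sigma(n_\sigma-\frac12)]$ at time zero leaves the kernel Hermitian. The resulting partition function is thus nonnegative for all $\theta_\sigma$, and its zeroth Fourier coefficient is the largest. It follows that $E_0$ is the lowest energy over all particle numbers.

{\it Mixture with equal masses.---} For $\epsilon=0$, the Lieb-Wu solution \cite{LiebWu,Goldbaum,Ovchinnikov} shows that the ground-state energy per site $e(n)$ has one-sided slopes $\pm\Delta$ at total density $n=1$. By convexity,
\begin{align}
e(n)&\ge e(1)+\Delta|n-1|, \label{cusp}\\
\Delta&=\frac8U\int_1^\infty\frac{\sqrt{y^2-1}\,dy}{\sinh(2\pi y/U)}>0.\nonumber
\end{align}
Cutting a ring open costs at most $2$. A row of copies of the open chain is a trial state for the infinite system. Hence on every ring
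\begin{equation}
E(N_b,N_f)\ge Le(1)+\Delta|Q|-2. \label{finitecusp}
\end{equation}

Call a site charged when it is empty or doubly occupied. A hop changes the occupation parity of both its sites, so it joins exactly two charged time segments. These segments therefore form disjoint closed charge loops, as in Ref.~\cite{Grover}. We orient doubly occupied segments forward in time and empty segments backward. A loop then traverses each hop in the direction of the moving atom. The temporal windings of the loops add up to $Q$. Their spatial windings add up to $W=W_b+W_f$, where $W_\sigma$ is the net number of $\sigma$ hops to the right across any bond.

Reversing one loop, that is, exchanging empty and doubly occupied sites along it, gives another allowed history. Indeed, an atom can change places with either kind of charged site, and a neighboring boson and fermion can turn into a pair of opposite charges in either order. At $\epsilon=0$ the reversal preserves the weight, so the orientations are independent and uniform. This is the charge analog of the spin loops of Ref.~\cite{AL}. We use it to turn Eq.~(\ref{finitecusp}) into a bound on long loops. Bethe-ansatz energies were used for a related purpose in Ref.~\cite{DC}.

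Consider an event $\mathcal E$ in a rectangle of $w$ sites and duration $s$, with vertical edges through bond midpoints. Let $L'=2mw$ be the largest multiple of $2w$ not exceeding $L$, and let $\beta=2m's$. Tile the $L'\times\beta$ torus by reflecting the rectangle in its edges, each spatial reflection being combined with the particle-hole map. Let $Z[\mathcal E]$ be the weight of the histories in which the image of $\mathcal E$ occurs in all $4mm'$ tiles, and set
\begin{equation}
z(\mathcal E)=\frac{Z[\mathcal E]^{ws/L'\beta}}{Z(L,\beta)^{ws/L\beta}}. \label{z}
\end{equation}
Denote by $\zeta(\mathcal E)$ the upper limit of $z(\mathcal E)$ at $\epsilon=0$, as first $\beta\to\infty$ and then $L\to\infty$. We estimate it for three kinds of events.

(i) In a $3\ell\times\tau$ rectangle, let $\mathcal V_{xy}$ be the event that a charge line inside the rectangle joins site $x$ on the bottom to site $y$ on the top. In the tiling these pieces join up, giving a loop of unit temporal winding in each of the $2m$ columns. With probability at least $2^{-2m-1}$, all these loops point forward and the other loops carry nonnegative total charge. Then $Q\ge2m$, so Eq.~(\ref{finitecusp}) gives
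\[
Z[\mathcal V_{xy}]\le2^{2m+1}4^{L'}e^{-\beta[L'e(1)+2m\Delta-2]}.
\]
Consequently
\begin{equation}
\zeta(\mathcal V_{xy})\le e^{-\Delta\tau}. \label{V}
\end{equation}

(ii) In an $\ell\times3\tau$ rectangle, let $\mathcal S_{jk}$ be the event that a charge line inside the rectangle joins the $j$th hop on the left edge to the $k$th hop on the right edge, with $j,k\le\ell$. Now each of the $2m'$ rows contains a loop of unit spatial winding. Orienting these loops as in (i) produces $W\ge2m'$. Let $H_h$ be $H$ with rightward hops multiplied by $e^h$ and leftward hops by $e^{-h}$, where $0<h\le1$. This multiplies each weight by $e^{hL'W}$, so
\[
Z[\mathcal S_{jk}]\le2^{2m'+1}e^{-2m'hL'}\Tr e^{-\beta H_h}.
\]
The trace is at most $4^{L'}e^{-\beta E'}$, where $E'$ is the lowest eigenvalue of the Hermitian part of $H_h$. That part differs from $H$ by at most $2L'(\cosh h-1)\le\frac43L'h^2$ in norm. Thus $\zeta\le e^{-h\ell+4\tau\ell h^2}$, and $h=1/(1+8\tau)$ gives
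\begin{equation}
\zeta(\mathcal S_{jk})\le e^{-\ell/(2+16\tau)}. \label{S}
\end{equation}

(iii) In the same rectangle, let $\mathcal M$ be the event that a given vertical edge carries more than $\ell$ hops. In the tiling, $m$ bonds each carry more than $2m'\ell$ hops. Multiplying the hopping on these bonds by $e$ raises the weight of such a history by at least $e^{2mm'\ell}$. It changes $H$ by at most $2(e-1)m$ in norm. Hence
\begin{equation}
\zeta(\mathcal M)\le e^{-\ell/2+6\tau}. \label{M}
\end{equation}

For any $A\ge1$, all three bounds are at most $e^{-A}$ if we choose
\begin{equation}
\tau=A/\Delta,\qquad \ell=\lceil A(2+16\tau)\rceil. \label{scales}
\end{equation}

{\it Charge insulator with unequal masses.---} Our first result is as follows. {\it There is an absolute constant $c_0>0$ such that, whenever $U>0$ and
\begin{equation}
\epsilon\le\frac{c_0\,\Delta^2}{\ln^2(2+1/\Delta)}, \label{window}
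\end{equation}
the following hold for all sufficiently large even $L$:}
\begin{align}
&E(N_b,N_f)\ge E_0+\gamma|N_b+N_f-L|, \label{gap}\\
&0\le D_c\le e^{-cL}, \label{Dc}\\
&|D_b-\tfrac14D_s|+|D_f-\tfrac14D_s|\le e^{-cL}, \label{drag}\\
&|\langle a^\dagger_{ib}a_{jb}\rangle|\le Ce^{-c\,{\rm dist}(i,j)}. \label{rho}
\end{align}
The last expectation is taken in the ground state.

Since $\Delta$ increases without bound with $U$, the window (\ref{window}) contains every mass ratio at strong repulsion. At weak repulsion $\Delta\simeq(4/\pi)\sqrt U\,e^{-2\pi/U}$. As $\epsilon\to0$, the mixture is therefore a charge insulator for all $U\ge[4\pi+o(1)]/\ln(1/\epsilon)$.

Equation (\ref{drag}) extends the relation $D_b=(D_c+D_s)/4$ of Ref.~\cite{CCG}, up to an exponentially small error, although the two species are no longer equivalent. Equation (\ref{rho}) shows that the peak of the boson momentum distribution stays bounded as $L$ grows, so there is no quasi-condensate even where $D_b>0$.

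To prove these statements, note that lowering one hopping amplitude can only decrease $Z[\mathcal E]$. It reduces $Z(L,\beta)$ by at most a factor $e^{\epsilon L\beta}$. Both rectangles have area $3\ell\tau$, so $z$ grows by at most $e^{3\epsilon\ell\tau}$. Suppose that
\begin{equation}
\epsilon\tau(3+16\tau)\le1/6. \label{small}
\end{equation}
Since $\ell\le A(3+16\tau)$, each event in (i)--(iii) then has $z\le2e^{-A/2}$ for large $L$ and all large multiples $\beta$ of $6\tau$.

The chessboard estimate \cite{FL}, derived for this model in Appendix A, reads
\begin{equation}
P(\mathcal E_1\cap\dots\cap\mathcal E_k)\le z(\mathcal E_1)\cdots z(\mathcal E_k). \label{chess}
\end{equation}
It holds for any $\epsilon$. The events must lie in disjoint congruent rectangles whose time intervals belong to one partition of the time circle into $2m'$ equal parts.

Cover the torus by cells of size $\ell\times\tau$, letting the last column overlap the first if necessary. Surround each cell by the concentric $3\ell\times3\tau$ box. Call the cell bad if an event (i) occurs in the top or bottom third of its box, or an event (ii) or (iii) occurs in the left or right third. There are at most $24\ell^2$ such events. A line that starts in the cell and leaves the box must cross one of these four thirds. Hence every cell visited by a loop with nonzero winding is bad.

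Among any $k$ cells, at least $k/3$ have the same row index modulo 3. Each of their boxes overlaps at most six of the others, so at least $k/21$ have disjoint boxes. We sum over the choice of one event in each of these boxes, separate the two rectangle shapes by the Schwarz inequality, and apply Eq.~(\ref{chess}). This gives
\begin{equation}
P(k\text{ given cells are bad})\le\eta^k, \label{peierls}
\end{equation}
with $\eta=(48\ell^2e^{-A/4})^{1/21}$.

Take $A=C_1\ln(2+1/\Delta)$. Since $\ell\le16A^2(2+1/\Delta)$, a large absolute constant $C_1$ ensures $\eta\le2^{-16}$ for all $\Delta$. Equation (\ref{window}) gives $\epsilon\tau^2\le c_0C_1^2$, and $\epsilon\tau\le(\epsilon\tau^2)^{1/2}$. A small absolute $c_0$ therefore ensures Eq.~(\ref{small}). We also use the standard bound $64^k$ on the number of connected sets of $k$ cells containing a given cell, with diagonal neighbors counted as adjacent.

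In a history of charge $Q$, the loops with nonzero temporal winding occupy at least $|Q|$ sites at every time. They visit a set $\Gamma$ of at least $|Q|\beta/\ell\tau$ bad cells, and every component of $\Gamma$ meets the first row. Summing Eq.~(\ref{peierls}) over $\Gamma$ yields
\[
P(Q)\le2^{-|Q|\beta/\ell\tau}\Big[1+\sum_{k\ge1}(128\eta)^k\Big]^L .
\]
Letting $\beta\to\infty$ proves Eq.~(\ref{gap}) with $\gamma=\ln2/\ell\tau$.

Next let $\Gamma$ be the set of cells visited by loops with nonzero spatial winding. Each of its components has at least $L/\ell$ cells. These loops cross every bond at least $|W|$ times. Thus $|W|\le N_\Gamma/L$, where $N_\Gamma$ counts the hops whose left end lies in $\Gamma$. For a fixed set $\Gamma$, the factor $e^{2N_\Gamma/L}$ rescales the hopping there. H\"older's inequality for the product of the row propagators gives, for large $L$,
\[
\langle e^{2N_\Gamma/L}\rangle\le e^{2(e^{2/L}-1)\ell\tau|\Gamma|}\le4^{|\Gamma|}.
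\]
By the Schwarz inequality and Eq.~(\ref{peierls}),
\begin{align*}
\langle e^{|W|}\rangle&\le\sum_\Gamma(2\sqrt\eta)^{|\Gamma|}\\
&\le\exp\Big[\frac{L\beta}\tau\sum_{k\ge L/\ell}(128\sqrt\eta)^k\Big].
\end{align*}
An imaginary flux $\phi_b=\phi_f=i$ multiplies each weight by at most $e^{|W|}$. Letting $\beta\to\infty$, we obtain $E_0-E_0(i,i)\le(2L/\tau)2^{-L/\ell}$, where $E_0(i,i)$ is the Perron-Frobenius eigenvalue. Appendix A shows that
\begin{equation}
0\le E_0(\phi,\phi)-E_0\le\phi^2\,[E_0-E_0(i,i)]. \label{imag}
\end{equation}
Hence $D_c\le(2L^2/\tau)2^{-L/\ell}$, which proves Eq.~(\ref{Dc}).

The quadratic form $D(v)$ is nonnegative, so its square root obeys the triangle inequality. This gives $|2\sqrt{D_\sigma}-\sqrt{D_s}|\le\sqrt{D_c}$ for $\sigma=b,f$. Using the zero-flux ground state as a trial state gives $D_s\le1$, and Eq.~(\ref{drag}) follows. Equation (\ref{rho}) is deduced from Eq.~(\ref{gap}) in Appendix A.

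{\it Superfluid stiffness with unequal masses.---} We now turn to the counterflow. For $U\to\infty$ at fixed $L$, second-order degenerate perturbation theory reduces $H/g$, with $g=4t_bt_f/U$, to the XXZ ring \cite{Counterflow,Fath}
\begin{equation}
\sum_i\big[-S^x_iS^x_{i+1}-S^y_iS^y_{i+1}+\Lambda(S^z_iS^z_{i+1}-\tfrac14)\big]. \label{XXZ}
\end{equation}
Here $S^z_i=(n_{ib}-n_{if})/2$, and $\Lambda=(t_b^2+t_f^2)/2t_bt_f$ exceeds $1$ for every $\epsilon>0$. We use the standard description of this ring \cite{XXZ}:

(X) For $\Lambda>1$ and even $L\to\infty$, the two lowest levels have energies $Le_X+o(1/L)$, with $e_X$ a constant, and opposite spin-flip parities. All other levels lie above them by a gap independent of $L$. The ground state has N\'eel order: $L^{-2}\langle[\sum_i(-1)^iS_i^z]^2\rangle$ stays bounded away from zero.

This does not yet decide the matter at finite $U$, where the terms omitted from Eq.~(\ref{XXZ}) are extensive. Our second result applies to the full Hamiltonian. {\it Consider either of the following regimes:}

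{\it (a) any $0<\epsilon<1$, with $U$ above a finite threshold $U_1(\epsilon)$;}

{\it (b) any $U>0$, with $\epsilon$ above a threshold $\epsilon_1(U)<1$.}

\noindent{\it Then for all sufficiently large even $L$,
\begin{equation}
0\le D_b,\,D_f,\,D_c,\,D_s\le e^{-cL}, \label{allzero}
\end{equation}
and $E(N_b,N_f)\ge E_0+\gamma$ unless $N_b=N_f=L/2$.} Regime (a) uses (X), while regime (b) needs no Bethe-ansatz input.

The proof uses the purity-doubling argument introduced for the Haldane gap in Ref.~\cite{OpenAI}. Its stability under small changes of parameters was exploited in Ref.~\cite{Tasaki}, and extensions, including to nearly degenerate ground states, are given in Ref.~\cite{Grover2}. Here we remove the twofold degeneracy by summing over particle-hole twists.

Let $F$ be the particle-hole map on all sites. Put $H^{(0)}=H$, and let $H^{(1)}$ be $H$ with the hopping on one bond replaced by $-\sum_\sigma t_\sigma(a^\dagger_{L\sigma}a^\dagger_{1\sigma}+{\rm H.c.})$. Define
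\begin{align}
Z_{\mu\nu}&=\Tr F^\mu e^{-\beta H^{(\nu)}},\qquad Y=\frac12\sum_{\mu,\nu=0}^1Z_{\mu\nu},\nonumber\\
r(L,\beta)&=\ln\frac{Y(L,\beta)^4}{Y(2L,2\beta)}.
\end{align}
Appendix B shows that the single finite-size inequality
\begin{equation}
r(L_0,\beta_0)<1/100, \label{criterion}
\end{equation}
for some even $L_0\ge4$ and $\beta_0>0$, implies both the gap and Eq.~(\ref{allzero}). Appendix C verifies it in regimes (a) and (b).

In summary, the two properties of the equal-mass mixture respond differently to a mass difference. The charge insulator persists in a neighborhood of the whole equal-mass line $U>0$, and for all masses at strong repulsion. The superfluid disappears for every mass difference at sufficiently strong repulsion, and for every repulsion at sufficiently large mass difference. These regions do not exhaust the $(U,\epsilon)$ plane. In particular, we have not proved the prediction \cite{Fath} that an arbitrarily small $\epsilon$ removes the superfluid at fixed $U$. The thresholds are not optimized, and the use of particle-hole symmetry restricts the results to $N_b=N_f$.

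\appendix
\section{}

In this appendix we derive Eqs.~(\ref{chess}), (\ref{imag}) and (\ref{rho}).

{\it Chessboard estimate.---} Write $\|X\|_p=(\Tr|X|^p)^{1/p}$. The weight of the intersection in Eq.~(\ref{chess}) is $\Tr(B_1\cdots B_{2m'})$, where $B_j$ is the propagator of the $j$th time interval restricted to the events in that interval. By H\"older's inequality it is at most $\prod_j\|B_j\|_{2m'}$.

The number $\|B_j\|_{2m'}^{2m'}=\Tr(B_jB_j^{\sf T})^{m'}$ is the weight with the events of that row repeated by time reflection. If the row contains $k_j$ events, this weight is the spatial trace of $L-k_jw$ factors $T$ and $k_j$ kernels $K$, each describing a restricted column of $w$ sites. Apply H\"older's inequality again, with exponent $L$ for $T$ and $L/w$ for $K$. We have $\|T\|_L=Z^{1/L}$. Since $K^{\sf T}$ describes the reflected column and $2m\le L/w$,
\[
\|K\|_{L/w}\le\|K\|_{2m}=Z[\mathcal E]^{1/2m}.
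\]
Thus $\|B_j\|_{2m'}\le Z^{1/2m'}\prod z(\mathcal E)$, with the product over the events in row $j$. Multiplying over the rows gives Eq.~(\ref{chess}).

{\it Imaginary flux.---} The following argument is related to the quadratic bound on current fluctuations of Markov processes \cite{Gingrich}. Let $\psi>0$ be the normalized ground state. For configurations $X\ne X'$ put $c_{XX'}=-\psi_XH_{XX'}\psi_{X'}\ge0$. The flux multiplies $H_{XX'}$ by $e^{i\phi\alpha_{XX'}}$, with $\alpha$ antisymmetric.

Write the positive eigenvector at $\phi=i$ as $\psi e^{-\chi}$, and set $\tilde\alpha_{XX'}=\alpha_{XX'}+\chi_{X'}-\chi_X$. Pairing its eigenvalue equation with $\psi e^{\chi}$ gives
\[
E_0-E_0(i,i)=\sum_{X\ne X'}c_{XX'}(\cosh\tilde\alpha_{XX'}-1).
\]
The trial state $\psi e^{i\phi\chi}$ gives
\[
E_0(\phi,\phi)-E_0\le\sum_{X\ne X'}c_{XX'}(1-\cos\phi\tilde\alpha_{XX'}).
\]
Since $1-\cos\phi x\le\phi^2(\cosh x-1)$, Eq.~(\ref{imag}) follows.

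{\it Density matrix.---} We follow Ref.~\cite{HK}. For $i\ne j$, let $G(s)=\langle[a^\dagger_{ib}(s),a_{jb}]\rangle$ at real time $s$. By Eq.~(\ref{gap}), every intermediate state in $G$ has excitation energy at least $\gamma$. The spectral representation then gives
\[
\frac i{2\pi}\int\frac{G(s)}s\,e^{-s^2/2d}\,ds=\langle a^\dagger_{ib}a_{jb}\rangle+O(e^{-\gamma^2d/2}).
\]
Take $d={\rm dist}(i,j)$. For $|s|\le d/2C$, use the Lieb-Robinson bound $|G(s)|\le Ce^{-d}(e^{C|s|}-1)$. Elsewhere use $|G|\le2$. Both parts of the integral are exponentially small in $d$, which proves Eq.~(\ref{rho}).

\section{}

In this appendix we deduce the second result from Eq.~(\ref{criterion}).

{\it Two spectral sums.---} Let $T_0=T$. Let $T_1$ be the same kernel built from site histories with $n_\sigma(\beta)=1-n_\sigma(0)$. Both are symmetric and commute with the operator $R$ that reverses every hop in $\omega$. The twisted traces are $Z_{\mu\nu}=\Tr R^\nu T_\mu^L$. They are sums of nonnegative weights, and the two trace formulas give
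\[
Z_{\mu1}\le Z_{\mu0}\le Z_{00}=Z .
\]
Summing first over $\mu$ or first over $\nu$ gives
\begin{equation}
Y(L,\beta)=\sum_ne^{-\beta E_n(L)}=\sum_i|\lambda_i(\beta)|^L. \label{two}
\end{equation}
The $E_n$ are the $F$-even levels of $H^{(0)}$ and $H^{(1)}$. The $\lambda_i$ are the $R$-even eigenvalues of $T_0$ and $T_1$. The lowest $E_n$ is $E_0$, because $Z_{01}\le Z_{00}$ and the positive ground state is $F$-even.

{\it Doubling.---} This step is the argument of Ref.~\cite{OpenAI}. Define
\[
p=\ln\frac{Y(L,\beta)^2}{Y(L,2\beta)},\qquad q=\ln\frac{Y(L,\beta)^2}{Y(2L,\beta)}.
\]
Each sum in Eq.~(\ref{two}) defines a probability distribution $\{w_i\}$, with $\sum w_i^2=e^{-p}$ or $e^{-q}$. Thus $p,q\ge0$, and the largest weight is at least $e^{-p}$ or $e^{-q}$. The inequality $\sum_{i<j}w_i^2w_j^2\le(\sum_{i<j}w_iw_j)^2$ gives
\[
1-e^{-p(L,2\beta)}\le\tfrac12\big(e^{p(L,\beta)}-1\big)^2 .
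\]
Hence $p(L,2\beta)\le p(L,\beta)^2$ when $p(L,\beta)\le0.1$. Likewise $q(2L,\beta)\le q(L,\beta)^2$ when $q(L,\beta)\le0.1$. By definition,
\[
r(L,\beta)=2p(L,\beta)+q(L,2\beta)=2q(L,\beta)+p(2L,\beta).
\]
If $r=r(L,\beta)\le0.01$, then $p(2L,2\beta)\le r^2$ and $q(L,4\beta)\le r(L,2\beta)\le3r$. Therefore
\[
r(2L,2\beta)=2p(2L,2\beta)+q(2L,4\beta)\le11r^2 .
\]
With $L_k=2^kL_0$ and $\beta_k=2^k\beta_0$, we obtain $r(L_k,\beta_k)\le r_k\equiv9^{-2^k}$.

Let $L_k\le L\le2L_k$. For $\beta=\beta_k,2\beta_k$ and even $L'\ge L_k$, the bound $q(L_k,\beta)\le r_k$ gives
\[
\ln Y(L',\beta)=L'\ln\max_i|\lambda_i(\beta)|+O(r_k).
\]
Together with $p(L_k,\beta_k)\le r_k$, this shows that $q(L,\beta_k)$, $p(L,\beta_k)$ and $p(2L,\beta_k)$ are $O(r_k)$. For $L'=L,2L$ and all $\beta\ge\beta_k$ we then have $\ln Y(L',\beta)=-\beta E_0(L')+O(r_k)$. Up to $O(r_k)$, $q(L,\beta)$ is thus proportional to $\beta$, so
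\begin{equation}
q(L,\beta)=O(r_k\beta/\beta_k),\qquad\beta\ge\beta_k. \label{q}
\end{equation}

The bound $p(L,\beta_k)=O(r_k)$ also puts every other $E_n$ at least $\gamma$ above $E_0$. An eigenstate with $(N_b,N_f)\ne(L/2,L/2)$ can be combined with its image under $F$ into such an $F$-even state. This proves the stated gap.

{\it Winding.---} The operator $T_0$ conserves ${\bf W}=(W_b,W_f)$, and $R$ reverses it. Let $Z_{\bf W}$ be the weight of winding ${\bf W}$ in $Z$. A pair $\pm{\bf W}\ne0$ contributes $Z_{\bf W}$ to the second sum in Eq.~(\ref{two}). The sector ${\bf W}=0$ contributes $(Z_{\bf 0}+Z_{01})/2$. This is at least $Z_{\bf W}/2$, because the partition function $Z(\phi)$ with real flux is positive and has Fourier coefficients $Z_{\bf W}$.

When $q$ is small, the dominant term of that sum therefore cannot belong to a pair $\pm{\bf W}\ne0$. Since $Y\le2Z$, we get $P({\bf W}\ne0)\le4q$. By Eq.~(\ref{q}),
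\begin{equation}
Z(\phi)/Z=1+O(e^{-cL}) \label{flat}
\end{equation}
at $\beta=L^3$ and $\beta=2L^3$, uniformly in both real fluxes.

{\it Curvature.---} The ground state has momentum $0$. The Lieb-Schultz-Mattis state \cite{LSM} $\exp(2\pi i\sum_jjn_{jb}/L)\psi$ has momentum $\pi$ and energy at most $E_0+2\pi^2/L$. Since $\beta_k/L$ is bounded, the lowest level of momentum $\pi$ contributes at least a fixed positive amount to $Z(L,\beta_k)e^{\beta_kE_0}$. The ground state contributes $1$. The total is at most $2+O(r_k)$, because $Z\le2Y$. All levels except these two must therefore lie above $E_0+c/L$.

A uniform flux $\phi v$ conserves momentum and changes $H$ by $O(|\phi|)$ in norm. Choose $\rho=c'/L$ with $c'$ small. For real $|\phi|\le\rho$ the other levels stay above $E_0+c/2L$, so their total weight at $\beta\ge L^3$ is $O(4^Le^{-cL^2/2})$. The lowest zero-momentum level $\mathcal E(\phi)$ is analytic in the complex disk $|\phi|\le\rho$, with $|\mathcal E-E_0|\le C$. It equals $E_0(\phi v)$ near $\phi=0$.

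Let $x(\phi),y(\phi)\le1$ be the Boltzmann factors of the two low levels at $\beta=L^3$, measured from $E_0$, with $x(0)=1$. By Eq.~(\ref{flat}), $x+y$ and $x^2+y^2$ vary by exponentially small amounts for real $|\phi|\le\rho$. The same is then true of $(x-y)^2$, of $x-y$ by continuity, and hence of $x$. Thus $0\le\mathcal E(\phi)-E_0\le\delta$, with $\delta=e^{-cL}$. Taylor's formula and Cauchy's estimate give, for $0<\phi\le\rho/2$,
\[
\mathcal E''(0)\le2\delta/\phi^2+C\phi/\rho^3 .
\]
Taking $\phi=\delta^{1/3}$ proves Eq.~(\ref{allzero}).

\section{}

In this appendix we verify Eq.~(\ref{criterion}).

{\it Strong repulsion.---} Fix $\epsilon>0$ and set $g\beta=\kappa L$, with $\kappa$ a large constant. Subtract $ge_X$ per site from the energy, which leaves $r$ unchanged. All limits below are taken as $U\to\infty$ followed by $L\to\infty$. By (X),
\[
Z_{00}(jL,\beta)\to2\quad(j=1,2,3),\qquad Z_{10}(L,\beta)\to0,
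\]
and hence $Z_{11}(L,\beta)\to0$.

Let $w_i$ now be the $L$th powers of all eigenvalues of $T_0$. Their first three moments tend to $2$, so $\sum_iw_i(1-w_i)^2\to0$. Two of them therefore tend to $1$, and the rest have vanishing total. The total weight of the $R$-odd eigenvalues is $Z_-=(Z_{00}-Z_{01})/2\le Z_{00}/2$. Its only possible limit points are $0$ and $1$.

Inserting $S^z$ at time zero in $T_0$ gives a kernel $O$ that anticommutes with $R$. Since $|O|\le T_0/2$ pointwise and $L$ is even, $\|O\|_L\le\|T_0\|_L/2$. In $\Tr(OT_0^{d-1}OT_0^{L-d-1})$, one of the two powers of $T_0$ acts on the $R$-odd subspace. H\"older's inequality gives
\[
|\langle S^z_0S^z_d\rangle|\le\tfrac12(Z_-/Z_{00})^{(d-1)/L},\qquad1\le d\le L/2.
\]
A limit point $Z_-=0$ would contradict the N\'eel order in (X). Hence $Z_-\to1$, $Z_{01}\to0$ and $Y\to1$. The same holds at $(2L,2\beta)$, so $r\to0$. For one large $L_0$, Eq.~(\ref{criterion}) thus holds at all sufficiently large $U$. This is regime (a).

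{\it One heavy species.---} Fix $U>0$ and first set $\epsilon=1$. We extend the concavity argument of Kennedy and Lieb \cite{KennedyLieb} to the twisted ring. Let $u=U/2$, and let $s$ be the diagonal matrix with entries $s_i=2n_i-1$ for the static species. A Jordan-Wigner transformation of the mobile species makes $H^{(\nu)}$ quadratic, with the sign on the closing bond fixed by fermion parity.

The levels have the form $UL/4+\frac12\sum_j(\pm\mu_j)$, where the $\mu_j$ are the singular values of $M=k+us$ \cite{LSM}. The matrix $k$ has nearest-neighbor entries $\pm1$. It is symmetric, except that $k_{L1}=-k_{1L}$ for $\nu=1$. Write
\[
M^{\sf T}M=G+uJ,\quad G=k^{\sf T}k+u^2,\quad J=k^{\sf T}s+sk .
\]
The entries of $J$ are $\pm2$ on an ordinary bond with equal $s_i$, and on the twisted bond with unequal $s_i$. All other entries vanish. Since $L$ is even, $J=0$ only for $\nu=0$ and the two alternating patterns. Otherwise $\Tr J^2\ge8$.

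Conjugation by $(-1)^i$ fixes $G$ and reverses $J$. The function $\sqrt x+\xi x^2$, with $\xi=1/[8(2+u)^3]$, is concave on $[0,(2+u)^2]$. This interval contains the spectra of $G\pm uJ$. Concavity of the trace gives
\[
\Tr\sqrt{G+uJ}\le\Tr\sqrt G-\xi u^2\Tr J^2 .
\]
On each sublattice the eigenvalues of $G$ are $u^2+2+2\cos\theta$, at $L/2$ equally spaced angles. Their square root is analytic in $\theta$. Hence
\[
UL/4-\tfrac12\Tr\sqrt G=Le_*+O(e^{-cL}),
\]
with the same $e_*$ for all boundary conditions.

For an alternating pattern with $\nu=0$, all $\mu_j\ge u$. The lowest state has $L/2$ fermions for either boundary sign, so parity admits it for exactly one sign. The map $F$ exchanges the two patterns. The first sum in Eq.~(\ref{two}) therefore has exactly one level at $Le_*+O(e^{-cL})$, and all others are higher by a fixed amount.

There are at most $2\cdot4^L$ levels. With $\beta=\kappa L$ and $\kappa$ large, it follows that $Ye^{\beta Le_*}\to1$ and $r(L,\beta)\to0$. Choose $L_0$ and $\beta_0$ satisfying Eq.~(\ref{criterion}). At this fixed size $r$ is continuous in $\epsilon$, so the inequality persists for $\epsilon$ near $1$. This is regime (b).

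\begin{thebibliography}{99}
\bibitem{Mixtures} A. G. Truscott {\it et al.}, Science {\bf 291}, 2570 (2001); T. Fukuhara, S. Sugawa, Y. Takasu, and Y. Takahashi, Phys. Rev. A {\bf 79}, 021601(R) (2009).
\bibitem{Paredes} B. Paredes {\it et al.}, Nature {\bf 429}, 277 (2004).
\bibitem{Sugawa} S. Sugawa {\it et al.}, Nature Phys. {\bf 7}, 642 (2011).
\bibitem{CCG} S. Chen, J. Cao, and S.-J. Gu, arXiv:1011.5019.
\bibitem{LiebWu} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968); Physica A {\bf 321}, 1 (2003).
\bibitem{Stafford} C. A. Stafford and A. J. Millis, Phys. Rev. B {\bf 48}, 1409 (1993).
\bibitem{Shastry} B. S. Shastry and B. Sutherland, Phys. Rev. Lett. {\bf 65}, 243 (1990).
\bibitem{Counterflow} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. {\bf 90}, 100401 (2003); for simulations of Bose-Fermi chains see A. Zujev {\it et al.}, arXiv:0711.4635.
\bibitem{Fath} G. F\'ath, Z. Doma\'nski, and R. Lema\'nski, Phys. Rev. B {\bf 52}, 13910 (1995); M. A. Cazalilla, A. F. Ho, and T. Giamarchi, Phys. Rev. Lett. {\bf 95}, 226402 (2005).
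\bibitem{KennedyLieb} T. Kennedy and E. H. Lieb, Physica A {\bf 138}, 320 (1986).
\bibitem{Datta} N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. {\bf 96}, 545 (1999).
\bibitem{Macris} N. Macris and C.-A. Piguet, J. Stat. Phys. {\bf 105}, 909 (2001).
\bibitem{Grover} T. Grover, arXiv:2612.19847. A related loop argument for bosons is in M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{OpenAI} OpenAI, {\it The periodic spin-one Haldane gap}, preprint (2026), github.com/openai/math.
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).
\bibitem{Goldbaum} P. S. Goldbaum, Commun. Math. Phys. {\bf 258}, 317 (2005).
\bibitem{Ovchinnikov} A. A. Ovchinnikov, Sov. Phys. JETP {\bf 30}, 1160 (1970).
\bibitem{AL} M. Aizenman and E. H. Lieb, Phys. Rev. Lett. {\bf 65}, 1470 (1990).
\bibitem{DC} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, and V. Tassion, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54}, 1363 (2021).
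\bibitem{FL} J. Fr\"ohlich and E. H. Lieb, Commun. Math. Phys. {\bf 60}, 233 (1978).
\bibitem{XXZ} J. des Cloizeaux and M. Gaudin, J. Math. Phys. {\bf 7}, 1384 (1966); R. J. Baxter, J. Stat. Phys. {\bf 9}, 145 (1973); H. J. de Vega and F. Woynarovich, Nucl. Phys. B {\bf 251}, 439 (1985); A. G. Izergin, N. Kitanine, J. M. Maillet, and V. Terras, Nucl. Phys. B {\bf 554}, 679 (1999).
\bibitem{Tasaki} H. Tasaki, arXiv:2610.34330.
\bibitem{Grover2} T. Grover, arXiv:2611.07400.
\bibitem{Gingrich} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. {\bf 116}, 120601 (2016).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961).
\end{thebibliography}

\end{document}
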